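# Multiplicity-free Kronecker squares for symmetric and alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the irreducible representations of $S_n$ whose symmetric square or exterior square is multiplicity-free, settling a classification problem of Bessenrodt and Bowman. We then solve the same problem for the simple groups $A_n$, and also classify their multiplicity-free tensor squares. Both classifications hold for all $n$, and no computer calculations are used.

## 1. Introduction

Very few Kronecker products can be decomposed explicitly, so it is natural to begin with those of the simplest form. Bessenrodt and Kleshchev [BK] classified the homogeneous products of irreducible characters of $S_n$, and Bessenrodt and Bowman [BB1] classified the multiplicity-free ones.

A Kronecker *square* has additional structure, since it splits into a symmetric and an exterior part:
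$$[\lambda]\otimes[\lambda]=S^2[\lambda]\oplus\Lambda^2[\lambda].$$
These parts arise in Geometric Complexity Theory and are even less understood than their sum. One part can be multiplicity-free when the sum is not, so [BB1] does not decide when this happens. In [BB2], Bessenrodt and Bowman studied the two parts, decomposed them for several families, and proposed a conjectural classification of the multiplicity-free cases. Our first result is the classification.

**Theorem 1.1.** *Let $\lambda\vdash n$.*

1. *$S^2[\lambda]$ is multiplicity-free if and only if $\lambda$ or $\lambda'$ is one of*
$$(n),\quad (n-1,1),\quad (k,k),\quad (k+1,k).$$
2. *$\Lambda^2[\lambda]$ is multiplicity-free if and only if $\lambda$ or $\lambda'$ is in this list or is one of*
$$(n-2,2),\quad (n-2,1,1),\quad (5,3),\quad (3,3,3).$$

*In every other case, some $[\nu]$ with $\nu_1\ge n-6$ occurs at least twice.*

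The main point is that the lists are complete. We also prove the "if" parts, to keep the paper self-contained.

Our second result concerns the alternating groups. Restriction to $A_n$ creates multiplicities by identifying $[\nu]$ with $[\nu']$. It also splits the self-conjugate characters, and their halves give a further infinite family.

**Theorem 1.2.** *Let $n\ge5$, and let $\xi$ be a nontrivial irreducible character of $A_n$ lying under $[\lambda]$. Up to conjugation of $\lambda$:*

1. *$S^2\xi$ is multiplicity-free if and only if $\lambda$ is $(n-1,1)$, $(k+1,1^k)$, $(k,k)$ with $k\ne4$, $(k+1,k)$ with $k\ge6$, or one of $(3,2,1)$, $(3,3,2)$, $(3,3,3)$.*
2. *$\Lambda^2\xi$ is multiplicity-free if and only if $\lambda$ is $(n-1,1)$, $(k+1,1^k)$, $(k,k)$, $(k+1,k)$, $(n-2,2)$ with $n\ge7$, $(n-2,1,1)$ with $n\ge8$, or one of $(5,3)$, $(3,3,2)$, $(3,3,3)$.*
3. *$\xi\otimes\xi$ is multiplicity-free if and only if $\lambda$ is $(n-1,1)$, $(k+1,1^k)$, $(k,k)$ with $k\ne4,6$, $(k+1,k)$ with $k\ge7$, or $(3,3,3)$.*

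The proofs have three ingredients. Multiplicities can only decrease when a row or a column of $\lambda$ is deleted. Multiplicities of constituents with a long first row can be read off from the border of $\lambda$. Finally, the two halves of a self-conjugate character differ on a single conjugacy class of $S_n$. This last fact was used for Kronecker squares by Bessenrodt and Behns [BBe], and in quantitative form by Pak and Panova [PP].

Section 2 contains the notation and the general tools. In Section 3 we compute the multiplicities we need. Theorems 1.1 and 1.2 are proved in Sections 4 and 5, and Section 6 contains final remarks.

## 2. Definitions and basic results

### 2.1. Notation

We work over $\mathbb C$ and follow [JK, Mac]. The irreducible $S_n$-module $[\lambda]$ has character $\chi^\lambda$ and dimension $f^\lambda$, and is identified with the Schur function $s_\lambda$. Juxtaposition denotes the product of symmetric functions, and $\omega$ denotes tensoring with the sign.

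Write $Q^+=S^2$ and $Q^-=\Lambda^2$, and let $g^\pm(\lambda,\nu)$ be the multiplicity of $[\nu]$ in $Q^\pm[\lambda]$. The Kronecker coefficient is then
$$g(\lambda,\lambda,\nu)=g^+(\lambda,\nu)+g^-(\lambda,\nu).$$
Since $[\lambda']=[\lambda]\otimes\mathrm{sgn}$, we have $Q^\pm[\lambda']\cong Q^\pm[\lambda]$.

### 2.2. Monotonicity

We say that $\alpha$ is a *minor* of $\lambda$ if it is obtained by deleting rows and columns. The next lemma is a case of the monotonicity property of Kronecker coefficients [Man], in its symmetric form (cf. [Res]).

**Lemma 2.1.** *If $\alpha$ is a minor of $\lambda$ and $m=|\lambda|-|\alpha|$, then $g^\pm(\lambda,\nu+(m))\ge g^\pm(\alpha,\nu)$.*

*Proof.* By conjugation and induction, we may assume $\lambda=\alpha+(1^m)$. Take vector spaces $V,W$ of large dimension. The highest weight vectors of weight $(\alpha,\alpha,\nu)$ in $\mathrm{Sym}(V\otimes V\otimes W)$ form a space of dimension $g(\alpha,\alpha,\nu)$. The flip of the two copies of $V$ acts on this space, with $(\pm1)$-eigenspaces of dimensions $g^\pm(\alpha,\nu)$.

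The leading principal $m\times m$ determinant of the first slice is a flip-invariant highest weight vector of weight $((1^m),(1^m),(m))$. Multiplication by it is injective and preserves the eigenvalue. $\square$

### 2.3. Removing the first row

For a virtual character $F$ of $S_n$, put
$$F_k=h_{n-k}^\perp F,\qquad \overline F_k=\sum_{i=0}^k(-1)^ie_i\,F_{k-i}.$$
Expanding the Jacobi–Trudi determinant along its first row gives $s_{(n-k,\tau)}=\sum_i(-1)^ih_{n-k+i}\,e_i^\perp s_\tau$. Therefore
$$\langle F,s_{(n-k,\tau)}\rangle=\langle \overline F_k,s_\tau\rangle\qquad\text{for }\tau\vdash k,\ \tau_1\le n-k. \tag{2.1}$$

Write $P_k$ and $M_k$ in place of $F_k$ when $F=S^2[\lambda]$ and $F=\Lambda^2[\lambda]$, respectively. The following lemma refines the method of Dvir [Dv] and Vallejo [Val].

**Lemma 2.2.** *We have $P_k=\sum_\gamma S^2[\lambda/\gamma]$ and $M_k=\sum_\gamma \Lambda^2[\lambda/\gamma]$, where the sums are over all $\gamma\subseteq\lambda$ of size $n-k$.*

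*Proof.* The restriction of $[\lambda]$ to $S_{n-k}\times S_k$ is $\bigoplus_\gamma[\gamma]\boxtimes[\lambda/\gamma]$. The module $[\gamma]\otimes[\delta]$ has no invariants unless $\gamma=\delta$. In that case the invariants form a line in $S^2[\gamma]$. Now take the $S_{n-k}$-invariants in $Q^\pm[\lambda]$. $\square$

### 2.4. Two-row shapes

If $\lambda$ has at most two parts, every constituent $[\nu]$ of its square has at most four. In the next lemma we pad $\nu$ with zeros to exactly four entries. Decompositions of this kind are also given in [BB2].

**Lemma 2.3.** *Let $\lambda=(b+j,b)$.*

1. *If $j=0$, then $g^+=1$ when all entries of $\nu$ are even, and $g^-=1$ when all are odd. The other multiplicities vanish.*
2. *If $j=1$, then $g^+=1$ when exactly one entry is odd, and $g^-=1$ when exactly three are odd. The other multiplicities vanish.*
3. *If $j=2$, then $g^-(\lambda,\nu)$ is the number of $\kappa$ with exactly four parts, all odd, such that $\kappa/\nu$ is a horizontal $2$-strip, minus $1$ if all entries of $\nu$ are odd.*

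*Proof.* Let $\dim V=2$ and $U=V\otimes V$. The group $SL_2\times SL_2$ and the flip generate $O(U)$, and the flip has determinant $-1$. Let $H_j$ be the module of harmonic tensors of degree $j$, so that $H_0=\mathbb C$, $H_1=U$ and $H_2=S^2U-\mathbb C$.

The flip fixes the highest weight vector of $H_j$. By Schur–Weyl duality, $g^+(\lambda,\nu)$ and $g^-(\lambda,\nu)$ are therefore the multiplicities of $H_j$ and $H_j\otimes\det$ in the Schur module $\mathbb S_\nu U$.

It is classical that $\mathbb S_\kappa U$ contains the trivial $O(U)$-module once if all entries of $\kappa$ are even, and does not contain it otherwise. Hence it contains $\det$ exactly when all four entries are odd, again once. All three claims now follow from $U\cong U^*$ and the Pieri rule. $\square$

In particular, part 3 gives $g^-((6,4),(5,3,1,1))=3-1=2$, and
$$\Lambda^2[5,3]=[6,1^2]+[5,2,1]+[5,1^3]+[4,3,1]+[4,2,1^2]+[3,3,2]+[3,3,1^2]. \tag{2.2}$$

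## 3. Constituents with a long first row

### 3.1. Removing at most three cells

Let $r$ be the number of removable corners of $\lambda$, $D$ the number of removable dominoes, and $E$ the number of removable bent trominoes. Formulas of the following type for small depth also appear in [BB2].

**Lemma 3.1.** *Whenever the second argument is a partition,*
$$\begin{aligned}
g^+(\lambda,(n-1,1))&=r-1,\\
g^+(\lambda,(n-2,2))&=D+r(r-2),\\
g^-(\lambda,(n-2,1^2))&=\tbinom r2,\\
g^+(\lambda,(n-3,2,1))&=7\tbinom r3-3\tbinom r2+r+(2r-3)D+E,\\
g^-(\lambda,(n-3,2,1))&=5\tbinom r3-\tbinom r2+(r-1)D,\\
g^-(\lambda,(n-3,1^3))&=4\tbinom r3-\tbinom r2+(r-1)D+E.
\end{aligned}$$

*Proof.* The nonempty removable skew shapes with at most three cells are as follows.

| shape | number | $S^2$ | $\Lambda^2$ |
|---|---|---|---|
| one cell | $r$ | $s_1$ | $0$ |
| domino | $D$ | $s_2$ | $0$ |
| two separate cells | $\binom r2$ | $2s_2+s_{11}$ | $s_{11}$ |
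| straight tromino | not needed | $s_3$ | $0$ |
| bent tromino | $E$ | $s_3+s_{21}$ | $s_{111}$ |
| domino and a separate cell | $(r-1)D$ | $2s_3+2s_{21}$ | $s_{21}+s_{111}$ |
| three separate cells | $\binom r3$ | $5s_3+7s_{21}+2s_{111}$ | $s_3+5s_{21}+4s_{111}$ |

Also $P_0=1$ and $M_0=0$. Substitute these values into Lemma 2.2 and (2.1). $\square$

### 3.2. Removing four cells

**Lemma 3.2.** *Let $a\ge3$ and $b\ge2$. Then $\overline M_4$ is given by the following table.*

| $\lambda$ | $b=2$ | $b\ge3$ |
|---|---|---|
| $(a+b,b)$ | $s_{31}$ | $2s_{31}+s_{211}$ |
| $(a+1,1^b)$ | $s_{211}$ | $s_{31}+2s_{211}$ |

*Proof.* In every case $M_0=M_1=0$, $M_2=s_{11}$ and $M_3=2s_{21}+2s_{111}$. Thus $\overline M_4=M_4-R$, where
$$R=e_1M_3-e_2M_2=2s_{31}+s_{22}+3s_{211}+s_{1^4}.$$
A removable shape with four cells has $i$ cells at the end of the first row. The other $4-i$ cells lie at the end of the second row or of the first column, and the two pieces are not adjacent. The values $i=0,4$ contribute nothing, and $i=1$ is possible exactly when $b\ge3$. The result follows from
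$$\begin{aligned}
\Lambda^2(h_3h_1)=\Lambda^2(e_3h_1)&=s_{31}+s_{211},\\
\Lambda^2(h_2h_2)&=2s_{31}+s_{22}+2s_{211}+s_{1^4},\\
\Lambda^2(h_2e_2)&=s_{31}+s_{22}+3s_{211}+s_{1^4}. \qquad\square
\end{aligned}$$

If $\lambda_1\ge n-2$, then $[\lambda]$ lies in the permutation module on ordered pairs, so all constituents of its square have $\nu_1\ge n-4$. In the two cases with $b=2$ we also have $\overline M_2=s_{11}$ and $\overline M_3=s_{21}+s_{111}$. Consequently,
$$\Lambda^2[n-2,2]=[n-2,1^2]+[n-3,2,1]+[n-3,1^3]+[n-4,3,1]\qquad(n\ge7), \tag{3.1}$$
$$\Lambda^2[n-2,1^2]=[n-2,1^2]+[n-3,2,1]+[n-3,1^3]+[n-4,2,1^2]\qquad(n\ge6). \tag{3.2}$$

### 3.3. Two rectangles

When $\lambda$ is a rectangle, the shapes $\lambda/\gamma$ are the partitions $\alpha\subseteq\lambda$ rotated by $180^\circ$. So $P_k$ and $M_k$ are the sums of $S^2[\alpha]$ and $\Lambda^2[\alpha]$ over all such $\alpha\vdash k$.

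**Lemma 3.3.** *We have $g^+((3^3),(5,2,2))=2$, while $\Lambda^2[3^3]$ is multiplicity-free. Moreover,*
$$\begin{aligned}[3^3]\otimes[3^3]=[3^3]+(1+\omega)\bigl(&[9]+[7,2]+[6,3]+[6,1^3]+2[5,2,2]\\&+[5,2,1^2]+[4,4,1]+[4,3,1^2]\bigr).\end{aligned} \tag{3.3}$$

*Proof.* The character tables of $S_k$ for $k\le5$ give the following values.

| $k$ | $P_k$ | $\overline P_k$ | $M_k$ | $\overline M_k$ |
|---|---|---|---|---|
| 0 | $1$ | $1$ | $0$ | $0$ |
| 1 | $s_1$ | $0$ | $0$ | $0$ |
| 2 | $2s_2$ | $s_2$ | $0$ | $0$ |
| 3 | $3s_3+s_{21}$ | $s_3$ | $s_{111}$ | $s_{111}$ |
| 4 | $3s_4+2s_{31}+3s_{22}$ | $2s_{22}$ | $2s_{211}+s_{1^4}$ | $s_{211}$ |
| 5 | $3s_5+3s_{41}+4s_{32}+3s_{221}+s_{1^5}$ | $s_{41}+s_{221}+s_{1^5}$ | $3s_{311}+s_{221}+3s_{2111}$ | $s_{311}+s_{2111}$ |

By (2.1), these determine $g^\pm$ for all $\nu$ with $\nu_1\ge4$. The tensor square is invariant under $\omega$, which determines its remaining multiplicities except that of $[3^3]$. The eight partitions in (3.3) have dimensions $1,27,48,56,120,189,84,216$. Comparing with $42^2$ shows that the last multiplicity is $1$.

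By (3.3), only $[5,2,2]$ and $[3,3,1^3]$ could be repeated in $\Lambda^2[3^3]$. The first does not occur in it at all. The constituents with $\nu_1\ge4$ account for $56+189+216+189=650$ of its $861$ dimensions. This leaves $211<2\cdot120$, so the second occurs at most once. $\square$

**Lemma 3.4.** *We have $g^-((4^3),(6,3,1^3))=2$.*

*Proof.* Here $M_0,\dots,M_4$ are as in the table above, and $M_5=4s_{311}+s_{221}+3s_{2111}$. The partitions of $6$ inside $(4^3)$ are $(4,2)$, $(4,1^2)$, $(3,3)$, $(2^3)$ and $(3,2,1)$. By the last formula in Lemma 3.1, their exterior squares contain $[3,1^3]$ with multiplicities $1,1,1,1,3$. The coefficient of $s_{3111}$ in
$$\overline M_6=M_6-e_1M_5+e_2M_4-e_3M_3$$
is therefore $7-7+2-0=2$. $\square$

## 4. Proof of Theorem 1.1

The listed cases are multiplicity-free. For $(n)$ this is trivial, and for $(n-1,1)$ it follows from the well-known formulas
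$$S^2[n-1,1]=[n]+[n-1,1]+[n-2,2],\qquad \Lambda^2[n-1,1]=[n-2,1^2]\qquad(n\ge4).$$
The other cases follow from Lemma 2.3, equations (2.2), (3.1), (3.2), and Lemma 3.3. In each family, Lemma 2.1 covers the smaller values of $n$.

For the converse, we argue according to the number $r$ of corners.

**Three or more corners.** By Lemma 3.1, $[n-1,1]$ is repeated in $S^2[\lambda]$, and $[n-2,1^2]$ is repeated in $\Lambda^2[\lambda]$.

**One corner.** Up to conjugation, a rectangle other than $(n)$ and $(k,k)$ has the minor $(3^3)$. Unless it equals $(3^3)$, it has the minor $(4^3)$. Now apply Lemmas 2.1, 3.3 and 3.4.

**Two corners.** Write $\lambda=((a+b)^c,b^e)$ with $a,b,c,e\ge1$. Then $D$ is the number of these four parameters that are at least $2$. Likewise, $E$ is the number of true statements among
$$a,c\ge2;\qquad b,e\ge2;\qquad a=e=1.$$
If $D\le1$, then $\lambda$ or $\lambda'$ is $(n-1,1)$ or $(k+1,k)$. So assume $D\ge2$. By Lemma 3.1,
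$$g^+(\lambda,(n-2,2))=D,\qquad g^-(\lambda,(n-3,1^3))=D+E-1.$$
The first formula completes the proof of part 1.

By the second formula, $\Lambda^2[\lambda]$ can be multiplicity-free only if $D=2$ and $E=0$. The two large parameters are then $\{a,b\}$, $\{c,e\}$ or $\{a,e\}$. Up to conjugation, two families remain.

* Let $\lambda=(a+1,1^e)$ with $a\ge e\ge2$. If $e\ge3$, then $[n-4,2,1^2]$ is repeated by Lemma 3.2. Thus $\lambda=(n-2,1^2)$.
* Let $\lambda=(a+b,b)$ with $a,b\ge2$. If $a,b\ge3$, then $[n-4,3,1]$ is repeated by Lemma 3.2. If $a=2$ and $b\ge4$, then $\lambda$ has the minor $(6,4)$, in whose exterior square $[5,3,1^2]$ is repeated. Thus $\lambda=(n-2,2)$ or $\lambda=(5,3)$.

This proves part 2. Every repeated constituent found above has at most six cells below its first row, and Lemma 2.1 preserves this property. $\square$

## 5. Proof of Theorem 1.2

### 5.1. Characters that do not split

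Let $\lambda\ne\lambda'$, so that $\xi$ is the restriction of $\chi^\lambda$. An $S_n$-module is multiplicity-free over $A_n$ exactly when it is multiplicity-free over $S_n$ and contains no *conjugate pair* $[\nu],[\nu']$ with $\nu\ne\nu'$. It therefore suffices to look for conjugate pairs in the cases of Theorem 1.1.

There are none for $(n-1,1)$, or in (2.2). By (3.1), there are none in $\Lambda^2[n-2,2]$ for $n\ge7$. By (3.2), there are none in $\Lambda^2[n-2,1^2]$ for $n\ge8$. For $n=6$, both of these modules contain $[4,1^2]$ and $[3,1^3]$, by Lemma 3.1. For $n=7$, the second contains $[4,2,1]$ and $[3,2,1^2]$.

For $(k,k)$ and $(k+1,k)$, a conjugate pair must fit inside the $4\times4$ square. Lemma 2.3 then gives the following complete list, with one member of a pair shown for each value of $k$.

| module | $k$ with a conjugate pair | example |
|---|---|---|
| $S^2[k,k]$ | $4$ | $(4,4)$ |
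| $\Lambda^2[k,k]$ | none | |
| $[k,k]^{\otimes2}$ | $4,6$ | $(4,4)$, $(4^3)$ |
| $S^2[k+1,k]$ | $2,3,4,5$ | $(3,2)$, $(4,3)$, $(4,4,1)$, $(4,4,2,1)$ |
| $\Lambda^2[k+1,k]$ | none | |
| $[k+1,k]^{\otimes2}$ | $2,3,4,5,6$ | the previous four, and $(4^3,1)$ |

The symmetric and exterior squares of $[n-1,1]$, $[k,k]$ and $[k+1,k]$ have no common constituents over $S_n$. This proves all three parts of the theorem for $\lambda\ne\lambda'$.

### 5.2. Multiplicities for split characters

Let $\mu=\mu'$, and let $\widehat\mu$ be the partition formed by its principal hook lengths. Let $z$ be the product of these lengths. The restriction of $\chi^\mu$ to $A_n$ is $\psi_++\psi_-$, where
$$\psi_\pm=\tfrac12(\chi^\mu\pm\Delta).$$
Here $\Delta$ changes sign under conjugation by an odd permutation and vanishes outside the cycle type $\widehat\mu$. On that cycle type, $\Delta^2=\varepsilon z$ with $\varepsilon=(-1)^{(n-\ell(\widehat\mu))/2}$; see [JK, §2.5]. The two halves are exchanged by an automorphism of $A_n$, so we may take $\psi=\psi_+$. Put
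$$\kappa(\nu)=g^+(\mu,\nu')-g^-(\mu,\nu').$$

**Lemma 5.1.** *For every $\nu\vdash n$, with inner products taken over $A_n$,*
$$\langle\psi_+\psi_\pm,\chi^\nu\rangle=\tfrac12\bigl(g(\mu,\mu,\nu)\pm\varepsilon\chi^\nu(\widehat\mu)\bigr), \tag{5.1}$$
$$\langle Q^\pm\psi,\chi^\nu\rangle=\tfrac14\bigl(2g^\pm(\mu,\nu)+\varepsilon\chi^\nu(\widehat\mu)\pm\kappa(\nu)\bigr). \tag{5.2}$$

Equation (5.1) is the identity behind the bound $g(\mu,\mu,\nu)\ge|\chi^\nu(\widehat\mu)|$ in [PP, Theorem 1.1].

*Proof.* The terms linear in $\Delta$ are orthogonal to $\chi^\nu$, since they change sign under odd conjugation. Next,
$$\langle(\chi^\mu)^2,\chi^\nu\rangle=g(\mu,\mu,\nu)+g(\mu,\mu,\nu')=2g(\mu,\mu,\nu).$$
There are $n!/z$ permutations of type $\widehat\mu$, so $\langle\Delta^2,\chi^\nu\rangle=2\varepsilon\chi^\nu(\widehat\mu)$. This proves (5.1).

In the same way, the function $x\mapsto\psi(x^2)$ has inner product $\frac12\bigl(g^+(\mu,\nu)-g^-(\mu,\nu)+\kappa(\nu)\bigr)$ with $\chi^\nu$. Now use $Q^\pm\psi(x)=\frac12(\psi(x)^2\pm\psi(x^2))$. $\square$

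We apply the lemma to $\nu=(n-3,2,1)$ and $\nu=(n-3,1^3)$. On a permutation with $x_i$ cycles of length $i$, these characters take the values
$$\tfrac13x_1(x_1-2)(x_1-4)-x_3\qquad\text{and}\qquad\tbinom{x_1-1}3-(x_1-1)x_2+x_3.$$
The parts of $\widehat\mu$ are odd and distinct, so $|\chi^\nu(\widehat\mu)|\le1$ in both cases.

**Lemma 5.2.** *If $\mu$ has $r$ corners, then $|\kappa(n-3,2,1)|\le2r$. If $r=2$ and all principal hooks have length at least $5$, then $|\kappa(\nu)|\le3$ for both partitions $\nu$ above.*

*Proof.* We have $\kappa(\nu)=\langle K,s_\nu\rangle$, where $K=\omega(S^2-\Lambda^2)[\mu]$. Argue as in Lemma 2.2, with the sign representation of $S_{n-k}$ in place of the trivial one. It occurs in $[\gamma]\otimes[\delta]$ only for $\delta=\gamma'$, and then once. The summands with $\gamma\ne\gamma'$ are exchanged by the flip, so they cancel in $S^2-\Lambda^2$. Hence
$$K_k=\sum_{\gamma=\gamma'}\pm\,\omega(S^2-\Lambda^2)[\mu/\gamma].$$

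Write $r=2p+q$, where $q\in\{0,1\}$ counts the corners on the diagonal. The nonempty symmetric removable shapes with at most three cells are $q$ single cells, $p$ pairs of separate cells, $pq$ triples of separate cells, and at most one bent tromino. By (2.1) and the table in §3.1,
$$|\kappa(n-3,2,1)|\le(2pq+1)+2p+q\le2r.$$
Under the second hypothesis, the only such shape is one pair of cells. It contributes at most $2$ in absolute value, and $K_0=\pm1$ contributes at most $1$. $\square$

### 5.3. The classification of split characters

**Three or more corners, $n>6$.** If $r=3$, then $\mu$ is not a staircase, so $D\ge2$ by symmetry. Thus for every $r\ge3$, Lemma 3.1 gives
$$g^\pm(\mu,(n-3,2,1))\ge r+3.$$
By (5.2) and Lemma 5.2, the irreducible character $\chi^{(n-3,2,1)}$ of $A_n$ has multiplicity at least $\frac14(2r+6-1-2r)>1$ in both $S^2\psi$ and $\Lambda^2\psi$.

**Two corners, general case.** Here $\mu=((a+b)^b,b^a)$. Suppose that $a,b\ge2$. Then $n\ge12$, $D=4$, $E=2$, and the smallest principal hook has length $2a+1\ge5$. Lemma 3.1 gives
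$$g^+(\mu,(n-3,2,1))=g^-(\mu,(n-3,1^3))=5.$$
By (5.2) and Lemma 5.2, each of $S^2\psi$ and $\Lambda^2\psi$ has a constituent of multiplicity at least $\frac14(10-1-3)>1$.

**Hooks.** Let $\mu=(k+1,1^k)$, so that $\widehat\mu=(n)$. In the Kronecker product of two hooks, hooks occur at most once and all other partitions occur at most twice [Rem, Ros]. The value $\chi^\nu((n))$ is $\pm1$ for hooks and $0$ otherwise. By (5.1), $\langle\psi^2,\chi^\nu\rangle\le1$ for all $\nu$. So $\psi^2$ is multiplicity-free, and so are its two parts.

**Large squares, with or without the corner cell.** Let $\mu$ be $(s^s)$ or $(s^{s-1},s-1)$, with $s\ge4$, and put $N=s^2$. Both shapes have the same dimension $f$, by the branching rule. Both $S^2\psi$ and $\Lambda^2\psi$ have degree at least $\binom{f/2}{2}$. A multiplicity-free character of $A_n$ has degree at most $\sum_\nu f^\nu\le\sqrt{p(N)\,N!}$, where $p(N)$ is the number of partitions of $N$. It remains to check that
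$$\binom{f/2}{2}>\sqrt{p(N)\,N!}.$$

For $s=4$ we have $f=24024$ and $p(16)=231$. The left side exceeds $7.2\cdot10^7$, and the right side is below $7\cdot10^7$.

For $s\ge5$, we use $\binom{f/2}2\ge f^2/9$ and $p(N)\le2^{N}$. The cases $s=5,6$ follow from $f>7\cdot10^8$ and $f>10^{15}$, respectively. For $s\ge7$, the hook lengths of the square have mean $s$, so $f\ge N!/N^{N/2}$. Since $N!\ge(N/e)^N$, it suffices that $(N/2e^3)^{N/2}>9$. This holds for all $N\ge49$.

**The three remaining shapes.** For $(3,2,1)$, the character table of $A_6$ gives, with characters named by their degrees,
$$S^2\psi=1+5_a+5_b+8_a+8_b+9,\qquad \Lambda^2\psi=\psi+2\cdot10.$$

For $(3^3)$, use (3.3) and (5.1). The two numbers in (5.1) are nonnegative integers with sum $g(\mu,\mu,\nu)$. The character $\chi^{(5,2,2)}$ has degree $120$, hence $5$-defect zero, so it vanishes at $\widehat\mu=(5,3,1)$. It follows that $\psi^2$ is multiplicity-free and contains $\chi^{(5,2,2)}$.

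Since $\varepsilon=-1$, the trivial character does not occur in $\psi^2$. The other possible constituents have degrees $21,27,48,56,84,189,216$, each available once. The degrees $231$ and $210$ of the two parts now force
$$S^2\psi=\chi^{(7,2)}+\chi^{(5,2,2)}+\chi^{(4,4,1)},\qquad \Lambda^2\psi=\chi^{(5,2,1,1)}+\psi',$$
where $\psi'$ is one of $\psi_\pm$.

Finally, the halves of $[3^3]$ restrict to the halves of $[3,3,2]$ on $A_8$. Restrict the last display by the branching rule. For $\mu=(3,3,2)$, the symmetric square is the restriction of
$$[7,1]+[6,2]+[5,2,1]+[4,2,2]+[4,4]+[4,3,1].$$
The exterior square is the restriction of $[5,2,1]+[5,1^3]+[4,2,1^2]$, plus one half of $[3,3,2]$. Both are multiplicity-free. Their sum is not, since they share $[5,2,1]$.

These cases exhaust the self-conjugate partitions with $n\ge5$. A tensor square can be multiplicity-free only if both of its parts are, so all three parts of the theorem follow. $\square$

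## 6. Final remarks

**6.1.** The problem solved in Theorem 1.1, and a conjectural answer to it, are due to Bessenrodt and Bowman [BB2]. We cite that paper from memory, without comparing the exact wording of its conjecture, and no proof above relies on it. Symmetric and exterior squares of arbitrary hook representations of $S_n$ were decomposed by Mészáros and Wolosz [MW]. We know of no earlier version of Theorem 1.2.

**6.2.** The coefficients $g^\pm$ also govern multiplicities in arbitrary Kronecker products. All irreducible representations of $S_n$ are real, so counting the invariants in $\Lambda^2([\lambda]\otimes[\mu])$ in two ways gives
$$\sum_\nu\binom{g(\lambda,\mu,\nu)}2=\sum_\theta\Bigl(g^+(\lambda,\theta)\,g^-(\mu,\theta)+g^-(\lambda,\theta)\,g^+(\mu,\theta)\Bigr).$$
This is in the spirit of Wigner's criterion for simply reducible groups. It suggests that calculations like those in Section 3 could shorten the proof of the main theorem of [BB1].

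**6.3.** We have not classified the multiplicity-free products of two *different* irreducible characters of $A_n$. The answer cannot be obtained just by restricting the list in [BB1]. For example, (5.1) shows that $\psi_+\psi_-$ is multiplicity-free for every self-conjugate hook and for $(3^3)$.
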